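\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\Mon}{{\mathbb M}(C)}
\newcommand{\Aut}{{\rm Aut}\,C}

\begin{document}
\title{On 2-transitive MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The MDS codes of length $n$ with a 2-transitive monomial automorphism group are determined when neither $n$ nor $n-1$ is a power of the characteristic. The MDS conjecture follows for 2-transitive codes over $\FF_q$, except possibly for extended quadratic residue codes when $q$ is the square of an odd prime.
\end{abstract}

\maketitle

\section{Introduction}

In this note we prove the following two theorems.

\begin{theorem}\label{Main}
Let $C$ be an $[n,k]$ MDS code over a field $F$ of characteristic $p\ge0$, where $2\le k\le n-2$. If $\Aut$ is $2$-transitive, then one of the following holds:
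\begin{itemize}
\item[\rm(i)] $p>0$, and $n$ or $n-1$ is a power of $p$.
\item[\rm(ii)] $n=\ell+1$ and $k=n/2$ for an odd prime $\ell\ne p$, and over the algebraic closure of $F$ the code $C$ is equivalent to the extended quadratic residue code $Q_\ell$.
\end{itemize}
Every length $n\ge4$ in {\rm(i)} occurs. For each $\ell$, case {\rm(ii)} occurs for $p=0$ and for all but finitely many primes $p$.
\end{theorem}

\begin{theorem}\label{Length}
If $F=\FF_q$ in Theorem~\ref{Main}, then $n\le q+1$ unless
\begin{itemize}
\item[\rm(a)] $(n,k,q)=(6,3,4)$; or
\item[\rm(b)] $q=p^2$ is odd, and $C$ is as in {\rm(ii)} with $q<\ell\le 2q-3$ and $p$ a nonsquare modulo $\ell$.
\end{itemize}
Case {\rm(b)} cannot occur if $\Aut$ is $3$-transitive, or if the permutation matrices preserving $C$ form a $2$-transitive group.
\end{theorem}

An \emph{$[n,k]$ code} is a $k$-dimensional subspace $C$ of $F^\Omega$, where $|\Omega|=n$. It is \emph{MDS} if every nonzero word has fewer than $k$ zero coordinates. Equivalently, the columns of a generator matrix form an $n$-arc of ${\rm PG}(k-1,F)$. Two codes are \emph{equivalent} if some monomial transformation maps one onto the other. We write $\Mon$ for the group of monomial transformations preserving $C$, and $\Aut$ for the group it induces on $\Omega$. Thus $\Aut$ is the stabilizer of the arc in ${\rm PGL}(k,F)$.

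The \emph{MDS conjecture}, which goes back to Segre \cite{Se}, says that an MDS code over $\FF_q$ with $2\le k\le n-2$ has $n\le q+1$, unless $q$ is even, $n=q+2$ and $k\in\{3,q-1\}$. Ball \cite{Ba} proved it for prime $q$; see \cite{BL} for a survey. Since (a) is one of the permitted exceptions, Theorem~\ref{Length} proves the conjecture for 2-transitive codes whenever $q$ is not the square of an odd prime, and for all 3-transitive codes.

The closest earlier work is that of Deng, Feng and Vasil'ev \cite{DFV}, on the lengths of MDS codes with a 2-transitive group of \emph{permutation} matrices. That hypothesis is stronger than ours and is not preserved by equivalence; we make no use of their results. Primitive arcs in planes are studied in \cite{SV}. Over $\mathbb C$, 2-transitive sets of lines were classified in \cite{DK,IM}, and their small dependent subsets are investigated in \cite{FL}.

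Our approach comes from the treatment of equiangular lines by Dempwolff and Kantor \cite{DK}. The code is a submodule of a module induced from a linear character of a point stabilizer. A regular normal subgroup lifts to a group that is abelian or of extraspecial type, and the second possibility leads to Weil modules. In \cite{DK} the induced module has just two constituents, which can fail in characteristic $p$. We compensate by comparing $C$ with the modules carried by invariant sets of coordinates (Section~\ref{Basic}). For cyclic groups over $\mathbb C$, the resulting equidistribution condition appears in \cite{ACM}. The proof depends on the classification of the finite 2-transitive groups.

The examples are in Section~\ref{Examples}, and both theorems are proved in Section~\ref{Proof}. That proof also shows that if (i) fails, then every 2-transitive subgroup of $\Aut$ contains ${\rm PSL}(2,\ell)$ in its natural action.

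\begin{remark}
We expect that (b) never occurs, but have not proved this. It is the only case of the MDS conjecture for 2-transitive codes that remains open. We do not list the individual codes in (i), and we do not allow field automorphisms in $\Aut$.
\end{remark}

\section{Group theoretic background}

The following form of the classification is taken from \cite[Sec.~7.7]{DM}. Standard facts about these actions can be found there and in \cite{At}.

\begin{lemma}\label{List}
A finite $2$-transitive group of degree $n$ either has a regular elementary abelian normal subgroup, or contains one of the following $2$-transitive groups:
\begin{enumerate}
\item ${\rm PSL}(2,r)$, $r\ge4$, $n=r+1$.
\item ${\rm Sz}(r)$, $r\ge8$, $n=r^2+1$.
\item $A_n$, $n\ge7$.
\item ${\rm PSL}(m,r)$, $m\ge3$, $n=(r^m-1)/(r-1)$.
\item ${\rm PSU}(3,r)$ or ${}^2{\rm G}_2(r)$, $r\ge3$, $n=r^3+1$.
\item ${\rm Sp}(2m,2)$, $m\ge3$, $n=2^{m-1}(2^m\pm1)$; $M_n$, $n=22,23,24$; ${\rm HS}$, $n=176$; or ${\rm Co}_3$, $n=276$.
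\item ${\rm PSL}(2,11)$, $n=11$; $A_7$, $n=15$; or $M_{11}$, $n=12$.
\end{enumerate}
\end{lemma}

Here we have shortened the usual list by means of $A_5\simeq{\rm PSL}(2,4)$, ${\rm PSL}(2,5)<A_6$, ${\rm PSL}(2,11)<M_{11}$ (degree 11) and $M_{11}<M_{12}$ (degree 12).

\begin{lemma}\label{Regular}
Let $\ell$ be a prime with $\ell^m>2$, and let $H\le{\rm Sp}(2m,\ell)$ be regular on the nonzero vectors. Then $m=1$, $\ell\in\{3,5,7,11\}$, and $H$ contains a quaternion group of order $8$. If $\ell=11$ then $H\simeq{\rm SL}(2,5)$.
\end{lemma}

\begin{proof}
Suppose that $m\ge2$. By Zassenhaus' classification of sharply 2-transitive groups \cite[Sec.~7.6]{DM}, we may assume that $H\le\Gamma{\rm L}(1,\ell^{2m})$. Let $x$ generate $H\cap{\rm GL}(1,\ell^{2m})$, a subgroup whose index in $H$ divides $2m$. The eigenvalues of a symplectic transformation are closed under inversion, so $x^{-1}=x^{\ell^i}$ for some $i$, and we may take $0\le i\le m$. Hence
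$$(\ell^{2m}-1)/2m\le|x|\le\ell^m+1,$$
which forces $\ell^m=4$. But then $|H|=15$ is odd, so $|x|=15>5$, a contradiction.

Thus $m=1$, $\ell$ is odd, and $H$ has index $\ell$ in ${\rm SL}(2,\ell)$. It therefore contains a Sylow 2-subgroup, which is generalized quaternion. By Galois' theorem \cite[II.8.28]{Hu}, ${\rm PSL}(2,\ell)$ has a subgroup of index $\ell$ only for $\ell\le11$, and this subgroup is $A_5$ when $\ell=11$.
\end{proof}

\subsection{Weil modules}\label{Weil}

Let $F$ be algebraically closed of characteristic $p\ne\ell$. Let $\hat E$ be a central extension of an elementary abelian group $E$ of order $\ell^{2m}$ by $F^*$, with nondegenerate commutator form. There is a unique irreducible $\hat E$-module $W$ on which $F^*$ acts in the natural way. It has dimension $\ell^m$, and every finite-dimensional module with this action of $F^*$ is a direct sum of copies of $W$.

For odd $\ell$ the Weil representation \cite{Ge} extends the action on $W$ to $\hat E\rtimes{\rm Sp}(2m,\ell)$. The central involution of ${\rm Sp}(2m,\ell)$ acts as $\pm\tau$, where $\tau$ permutes a basis of $W$ and fixes exactly one of its members. If $p\ne2$, the eigenspaces $W_\pm$ of $\tau$ have dimensions $(\ell^m\pm1)/2$. In characteristic $p>0$ these modules are reductions of the complex ones.

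\subsection{Basic properties of MDS codes}\label{Basic}

In this subsection $F$ is algebraically closed and $C\le F^\Omega$ is an $[n,k]$ MDS code with $2\le k\le n/2$. The MDS property says that
\begin{equation}\label{Res}
\mbox{restriction $C\to F^A$ is onto if $|A|\le k$, and injective if $|A|\ge k$.}
\end{equation}
If a subgroup of $\Mon$ leaves $A\subseteq\Omega$ invariant, this map is a module homomorphism. If $g\in\Mon$ fixes $\omega\in\Omega$, its \emph{multiplier} at $\omega$ is the scalar by which it acts on that coordinate.

\begin{lemma}\label{Kernel}
An element $g\in\Mon$ fixing more than $k$ coordinates is a scalar.
\end{lemma}

\begin{proof}
Let $A$ consist of $k+1$ fixed coordinates. The image of $C$ in $F^A$ is a hyperplane whose equation has no zero coefficient. Since $g$ is diagonal on $F^A$ and preserves this hyperplane, it is a scalar on $F^A$, and hence on $C$. As $k\ge2$, no two coordinate functionals on $C$ are proportional. So $g$ fixes all coordinates, with the same multiplier.
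\end{proof}

Thus $\Aut=\Mon/F^*$. A subgroup of $\Aut$ fixing $\omega$ has a unique \emph{lift at $\omega$}: the isomorphic subgroup of $\Mon$ above it having multiplier $1$ at $\omega$.

\begin{lemma}\label{Mult}
Let $Y\le\Mon$ be finite, with $Y\cap F^*=1$, and either cyclic or of order not divisible by $p$. Assume that $Y$ has at least $k/|Y|$ regular orbits on $\Omega$. For a linear character $\mu$ of $Y$, let $m_\mu$ be the dimension of the $\mu$-eigenspace of $C$.
\begin{enumerate}
\item[(a)] $\lfloor k/|Y|\rfloor\le m_\mu\le\lceil k/|Y|\rceil$.
\item[(b)] If $Y$ fixes $j\le k$ coordinates with multiplier $1$, then $m_1\ge j+\lfloor (k-j)/|Y|\rfloor$. In particular, if $Y$ fixes some coordinate with multiplier $1$, then $m_1=\lceil k/|Y|\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dimension of the $\mu$-eigenspace cannot increase on passing to a submodule. The same holds for quotients: by Maschke's Theorem, or, if $Y=\langle y\rangle$, because the kernel and cokernel of $y-\mu(y)$ have equal dimensions. A regular orbit carries the regular module, whose $\mu$-eigenspace has dimension $1$.

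For (a), apply \eqref{Res} to unions of $\lfloor k/|Y|\rfloor$ and of $\lceil k/|Y|\rceil$ regular orbits. For (b), apply it to the $j$ coordinates together with $\lfloor(k-j)/|Y|\rfloor$ regular orbits.
\end{proof}

\begin{lemma}\label{Fix}
Let $g\in\Aut$ have prime order $\rho$.
\begin{enumerate}
\item[(a)] A preimage of $g$ has the same multiplier at no more than two of its fixed coordinates. If it has the same multiplier at two, then $k\equiv1\pmod\rho$.
\item[(b)] $g$ fixes at most $2\rho$ coordinates.
\item[(c)] If $Y\le\Aut$ centralizes $g$ and is generated by elements of order prime to $\rho$, then the orbits of $Y$ on the fixed coordinates of $g$ have length at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{Kernel}, $g$ fixes at most $k$ coordinates, so it moves at least $n-k\ge k$. Suppose that $j\ge2$ fixed coordinates have the same multiplier, and lift $g$ at one of them. By Lemma~\ref{Mult},
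$$j+\frac{k-j-\rho+1}{\rho}\le j+\Big\lfloor\frac{k-j}\rho\Big\rfloor\le\Big\lceil\frac k\rho\Big\rceil\le\frac{k+\rho-1}{\rho}.$$
The outer terms give $(j-1)(\rho-1)\le\rho-1$. Hence $j=2$ and equality holds throughout, which proves (a).

For (b) and (c), let $\hat g$ be the lift of $g$ at a fixed coordinate. Its multipliers are $\rho$th roots of unity, so (b) follows from (a). In (c), conjugation by a preimage of $y\in Y$ multiplies $\hat g$ by a scalar $\gamma(y)$, and $\gamma$ is a homomorphism into the group of $\rho$th roots of unity. Thus $\gamma=1$, and the multiplier of $\hat g$ is constant on each $Y$-orbit.
\end{proof}

\begin{lemma}\label{Elem}
Let $Y\le\Mon$ be elementary abelian of order $r=\ell^a\ge k+2$, where $\ell\ne p$ is prime. If $Y$ has a regular orbit on $\Omega$, then $a=1$.
\end{lemma}

\begin{proof}
By \eqref{Res}, $C$ embeds in the regular module. So it affords a set $D$ of $k$ distinct characters of $Y$. Let $j$ be the remainder of $k$ modulo $\ell$, and let $Y_1\le Y$ have order $\ell$. By Lemma~\ref{Mult}(a), the $\ell$ fibres of the restriction map from $D$ to the characters of $Y_1$ have sizes differing by at most $1$. The squares of these sizes therefore add up to $(k^2+j(\ell-j))/\ell$.

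There are $(r-1)/(\ell-1)$ choices for $Y_1$, and two distinct characters agree on $(r/\ell-1)/(\ell-1)$ of them. Counting the triples $(\mu,\mu',Y_1)$ with $\mu,\mu'\in D$ agreeing on $Y_1$, we get
$$(r-1)\big(k^2+j(\ell-j)\big)=k\ell(r-1)+k(k-1)(r-\ell),$$
that is,
\begin{equation}\label{Count}
(r-1)\,j(\ell-j)=(\ell-1)\,k(r-k).
\end{equation}
This equation is unchanged when $k$ is replaced by $r-k$, so we may assume that $2\le k\le r/2$. If $k\ge\ell$, the right side is at least $(\ell-1)\ell r/2\ge\ell^2r/4$, which exceeds the left side. Hence $j=k$, and \eqref{Count} reduces to $(r-\ell)(k-1)=0$.
\end{proof}

\begin{lemma}\label{Quat}
Let $Q\le\Aut$ be a quaternion group of order $8$ that fixes $\omega$ and is semiregular on $\Omega-\{\omega\}$. Then $k\equiv0$ or $1\pmod8$.
\end{lemma}

\begin{proof}
Lift $Q$ at $\omega$, and let $z$ be its involution. Let $C'=C$ if $k$ is even, and let $C'$ consist of the words vanishing at $\omega$ if $k$ is odd. Then $C'$ is a $Q$-module of even dimension $k'$. By \eqref{Res}, it restricts isomorphically onto $F^A$ for every $k'$-subset $A$ of $\Omega-\{\omega\}$. Consequently $C'$ is free over each subgroup of $Q$ whose order divides $k'$, and in particular over $\langle z\rangle$.

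Let $p=2$. A module for a 2-group is free if it is free over every elementary abelian subgroup \cite{Ch}. So $C'$ is free over $Q$, and $8\mid k'$.

Let $p\ne2$. The $(-1)$-eigenspace of $z$ has dimension $k'/2$ and is a sum of 2-dimensional irreducible $Q$-modules, so $4\mid k'$. Then $C'$ is free over every cyclic subgroup of $Q$. Its (Brauer) character vanishes on $Q-\{1\}$, and again $8\mid k'$.
\end{proof}

\section{Examples of 2-transitive MDS codes}\label{Examples}

The following codes are classical \cite[Chs.~11, 16]{MS}.

\begin{example}
{\bf for Theorem~\ref{Main}(i).}
Let $r$ be a power of $p$. Evaluating the polynomials of degree less than $k$ on $\FF_r$ gives an $[r,k]$ Reed--Solomon code, which admits ${\rm AGL}(1,r)$. Adjoining the coefficient of $X^{k-1}$ as a further coordinate gives an $[r+1,k]$ MDS code, which admits ${\rm PGL}(2,r)$.
\end{example}

\begin{example}\label{QR}
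{\bf for Theorem~\ref{Main}(ii).}
Let $\ell\ne p$ be an odd prime, $\zeta$ a primitive $\ell$th root of unity, and $\Omega=\FF_\ell\cup\{\infty\}$. The code $Q_\ell$ is spanned by the all-one word and the words
$$x\mapsto\zeta^{ix}\ \ (x\in\FF_\ell),\qquad\infty\mapsto0,$$
where $i$ runs through the nonzero squares of $\FF_\ell$. It has dimension $(\ell+1)/2$, and it admits ${\rm PSL}(2,\ell)$ by the Gleason--Prange Theorem.

If $p>0$, the Frobenius map replaces $i$ by $pi$. So $Q_\ell$ has a basis over $\FF_{p^2}$, and even over $\FF_p$ if $p$ is a square modulo $\ell$.

In characteristic $0$ all minors of $(\zeta^{ix})_{i,x\in\FF_\ell}$ are nonzero, by Chebotar\"ev's Theorem. This remains true for all but finitely many $p$ (cf.\ \cite{AM}). In these characteristics a nonzero word has at most $(\ell-1)/2$ zeros in $\FF_\ell$, and at most $(\ell-3)/2$ if it vanishes at $\infty$. Hence $Q_\ell$ is MDS.
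\end{example}

\section{Proof of Theorem~\ref{Main} and lengths of codes}\label{Proof}

Extending $F$ preserves the MDS property and can only enlarge $\Aut$. The dual of $C$ is MDS and has the same group $\Aut$. We may therefore assume that $F$ is algebraically closed and $k\le n/2$. We also assume that (i) fails, and we let $G\le\Aut$ be 2-transitive.

\begin{lemma}\label{Linear}
If $G$ contains ${\rm PSL}(2,r)$ in its action of degree $n=r+1\ge4$, then {\rm(ii)} holds with $\ell=r$.
\end{lemma}

\begin{proof}
Write $\Omega=\FF_r\cup\{\infty\}$, and lift the stabilizer of $\infty$ in ${\rm PSL}(2,r)$ at $\infty$. Let $U$ be its group of translations. Since (i) fails, $p\nmid r$. If $r\ge4$ then $k+2\le r$, so Lemma~\ref{Elem} applies to $U$. In every case $r=\ell$ is an odd prime.

Rescale the coordinates so that $U$ consists of permutation matrices. By \eqref{Res}, $C$ restricts injectively to $\FF_\ell$. Its image is spanned by the functions $x\mapsto\zeta^{ix}$, where $i$ runs through a $k$-subset $D$ of $\FF_\ell$. The coordinate $\infty$ is a nonzero $U$-invariant functional on $C$. Hence $0\in D$, and this functional is a multiple of the sum of the other coordinates.

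As the stabilizer of $\infty$ normalizes $U$, the set $D$ is invariant under multiplication by nonzero squares. Since $2\le k\le(\ell+1)/2$, it consists of $0$ together with all nonzero squares or all nonsquares. Multiplication by a nonsquare interchanges these two possibilities. After rescaling the coordinate $\infty$ we obtain $Q_\ell$.
\end{proof}

\begin{lemma}\label{Simple}
$G$ contains none of the groups in Lemma~\ref{List}{\rm(2)--(7)}.
\end{lemma}

\begin{proof}
(2) Here $p\ne2$. Lift the stabilizer in ${\rm Sz}(r)$ of a coordinate at that coordinate. Its normal Sylow 2-subgroup $U$ is regular on the remaining coordinates, so $C$ embeds in the regular $U$-module. Let $Z=Z(U)=U'$, of order $r$. The space $C^Z$ of $Z$-fixed words affords distinct characters of $U/Z$, and the stabilizer permutes the $r-1$ nontrivial characters of $U/Z$ transitively. So $\dim C^Z\le1$ or $\dim C^Z\ge r-1$.

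By Lemma~\ref{Mult}(b), $\dim C^Z=\lceil k/r\rceil\le r/2+1<r-1$. Hence $\lceil k/r\rceil=1$, and by Lemma~\ref{Mult}(a) every eigenspace of $Z$ in $C$ has dimension at most $1$. These eigenspaces are $U$-invariant, so $Z=U'$ acts trivially on each of them. Then $k=\dim C^Z=1$, a contradiction.

(3) A 3-cycle fixes $n-3>k$ coordinates, contrary to Lemma~\ref{Kernel}.

(4) By Lemma~\ref{Fix}(b), an involution fixes at most four coordinates. For odd $r$, the involution ${\rm diag}(-1,-1,1,\dots,1)$ fixes at least $r+2\ge5$ points. For even $r$, a transvection fixes $(r^{m-1}-1)/(r-1)$ points. This leaves only ${\rm PSL}(3,2)$, where $n=7$ and $k=3$ by Lemma~\ref{Kernel}.

In that case, lift at $\omega$ the four-group of transvections with centre $\omega$. Let $g$ be one of its involutions, with axis $\{\omega,\alpha,\alpha'\}$. Another member of the four-group interchanges $\alpha$ and $\alpha'$, so $g$ has the same multiplier at both. By Lemma~\ref{Fix}(a), this multiplier is $-1$ and $p\ne2$. Thus $g$ has trace $-1$ on $F^A$ when $A$ is its axis, and trace $1$ when $A$ is another line through $\omega$. But both modules are isomorphic to $C$, by \eqref{Res}.

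(5) In ${\rm PSU}(3,r)$ there is an element of prime order dividing $(r+1)/(3,r+1)$ that fixes $r+1$ points. It is centralized by a group ${\rm SU}(2,r)$ transitive on those points. In ${}^2{\rm G}_2(r)$ an involution fixes $r+1$ points and is centralized by a group ${\rm PSL}(2,r)$ transitive on them. Both centralizing groups are generated by elements of order dividing $r$. This contradicts Lemma~\ref{Fix}(c).

(6) A transvection of ${\rm Sp}(2m,2)$ fixes $2^{2m-2}$ points. The groups $M_{22}$, $M_{23}$, $M_{24}$, ${\rm HS}$ and ${\rm Co}_3$ have involutions fixing $6$, $7$, $8$, $16$ and $36$ points, respectively. This contradicts Lemma~\ref{Fix}(b).

(7) An involution fixes $3$, $3$ or $4$ points, respectively. Its centralizer is transitive on them, because the point stabilizer $A_5$, ${\rm PSL}(3,2)$ or ${\rm PSL}(2,11)$ has a single class of involutions. In the first two cases a 3-element of the centralizer is transitive on the three points. In the third case the centralizer is ${\rm GL}(2,3)$. Its subgroup ${\rm SL}(2,3)$ has no subgroup of order $12$, so it is transitive on the four points, and it is generated by elements of order $3$. Again Lemma~\ref{Fix}(c) is contradicted.
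\end{proof}

If $n=4$ then $G\ge A_4={\rm PSL}(2,3)$, and Lemma~\ref{Linear} applies. It remains to exclude groups $G=E\rtimes H$ with $E$ regular and elementary abelian of order $n=\ell^a>4$. Here $\ell\ne p$, since (i) fails.

Identify $\Omega$ with $E$, and lift $H=G_0$ at $0$. Let $\hat E$ be the preimage of $E$ in $\Mon$. Commutators in $\hat E$ define an $H$-invariant alternating form on $E$. As $H$ is irreducible on $E$, this form is zero or nondegenerate.

\begin{lemma}\label{Cases}
The form is nondegenerate, $n=121$, $k=33$ and $H\simeq{\rm SL}(2,5)$.
\end{lemma}

\begin{proof}
Assume first that $\hat E$ is abelian. Since $F^*$ is divisible, $\hat E=F^*\times Y$ with $Y\simeq E$, and Lemma~\ref{Elem} gives $a=1$. Now $|H|=\ell-1$, so by Maschke's Theorem we can choose $Y$ to be $H$-invariant. Then $H$ is transitive on the nontrivial characters of $Y$, and $k\in\{1,\ell-1,\ell\}$. This is impossible.

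So the form is nondegenerate, $a=2m$ and $H\le{\rm Sp}(2m,\ell)$. By Section~\ref{Weil}, $\ell^m$ divides $k$. We claim that $H$ is regular on $E-\{0\}$. Let $g\in H$ have prime order $\rho$; its set of fixed coordinates is $C_E(g)$.

If $\rho\ne\ell$, then $|C_E(g)|\le2$ by Lemma~\ref{Fix}(c). But $C_E(g)$ is a nondegenerate subspace, so it is $0$.

If $\rho=\ell=2$, then $|C_E(g)|\ge2^m\ge4$, so two fixed coordinates have the same multiplier. By Lemma~\ref{Fix}(a), $k$ is odd, whereas $2^m\mid k$.

Finally let $\rho=\ell$ be odd. The group $H$ has even order, and by the first case an involution $z\in H$ induces $-1$ on $E$. Each $x\in E$ has a unique preimage $\hat x$ such that $\hat x^\ell=1$ and $\hat x^z=\hat x^{-1}$. As $z$ is central in $H$, we have $\hat x^h=\widehat{x^h}$ for all $h\in H$. In particular, $g$ commutes with $\hat x$ for all $x\in C_E(g)$. So $g$ has multiplier $1$ at each of its fixed coordinates. There are at least $\ell\ge3$ of these, contrary to Lemma~\ref{Fix}(a). This proves the claim.

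By Lemmas~\ref{Regular} and~\ref{Quat}, $n=\ell^2$ with $\ell\in\{3,5,7,11\}$, and $k\equiv0$ or $1\pmod8$. Since $k$ is a multiple of $\ell$ and $k\le\ell^2/2$, the possibilities for $k$ before imposing this congruence are
$$3;\qquad 5,\,10;\qquad 7,\,14,\,21;\qquad 11,\,22,\,33,\,44,\,55.$$
Only $k=33$ satisfies it.
\end{proof}

\begin{lemma}\label{Last}
The situation of Lemma~\ref{Cases} does not occur.
\end{lemma}

\begin{proof}
Let $z$ and $\hat x$ be as in the preceding proof, and let $W$ be the 11-dimensional module of Section~\ref{Weil}. If $e_0\in F^\Omega$ is the unit vector at $0$, then the vectors $e_0\hat x$ form a basis of $F^\Omega$. Sending $e_0\hat x$ to the operator $\hat x$ on $W$ identifies $F^\Omega$ with ${\rm End}(W)=W^*\otimes W$. Here $\hat E$ acts on the second factor and $H$ acts on both. Therefore
$$C=M\otimes W$$
for a 3-dimensional $H$-submodule $M$ of $W^*$.

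Write $\tau$ also for the involution induced by $\tau$ on $W^*$, so that $z$ acts as $\tau\otimes\tau$. As a $\langle\tau\rangle$-module, $W$ is the sum of a trivial module and five regular ones. Hence the fixed spaces satisfy $\dim C^z=15+\dim M^\tau$. On the other hand, $\dim C^z=17$ by Lemma~\ref{Mult}(b). So the $H$-submodules $M^\tau$ and $M(\tau-1)$ have dimensions $2$ and $1$.

If $p=2$, then $0<M(\tau-1)<M^\tau<M$ is a series with 1-dimensional factors. The perfect group $H$ must then act trivially on $M$, whereas $z$ does not.

Let $p\ne2$. Then $M^\tau<W_+^*$ and $M(\tau-1)<W_-^*$, so both $W_+^*$ and $W_-^*$ are reducible $H$-modules. Over $\mathbb C$, however, 2-transitivity and Mackey's Theorem show that the induced module $W^*\otimes W$ has at most two irreducible constituents, as in \cite{DK}. So the complex modules $W_+^*$ and $W_-^*$, of dimensions $6$ and $5$, are irreducible for $H$. Since $|H|=120$, both stay irreducible modulo any prime $p>5$. For $p=3$ the first has defect zero, and for $p=5$ the second has defect zero. In every case one of the two modules is irreducible, a contradiction.
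\end{proof}

Lemmas~\ref{List} and \ref{Linear}--\ref{Last}, together with Section~\ref{Examples}, prove Theorem~\ref{Main}. They also show that $G\ge{\rm PSL}(2,\ell)$ whenever (i) fails.

\subsection{Lengths of codes}

\begin{proof}[Proof of Theorem~\ref{Length}]
By duality we may assume that $k\le n/2$. The words vanishing on $k-2$ given coordinates form an $[n-k+2,2]$ MDS code, whose columns are distinct points of ${\rm PG}(1,q)$. Hence $n-k+2\le q+1$, and so
\begin{equation}\label{Bound}
n\le2q-2.
\end{equation}
A power of $p$ that is less than $2q$ is at most $q$. Therefore $n\le q+1$ in case (i).

Now assume (ii). Then $Q_\ell$ is MDS in characteristic $p$. By Example~\ref{QR} and \eqref{Bound}, applied over the field of definition of $Q_\ell$, we have $n\le2p^2-2$. Moreover $n\le2p-2$ if $p$ is a square modulo $\ell$.

If $q\ge p^3$, this gives $n\le q$. If $q=p$, then $k<p$ by \eqref{Bound}, and Ball's theorem \cite{Ba}, that $n\le q+1$ whenever $2\le k\le p$, applies. So if $n>q+1$, then $q=p^2$, the prime $p$ is a nonsquare modulo $\ell$, and $q<\ell\le2q-3$. This is (a) for $p=2$ and (b) for odd $p$.

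Finally assume (b), so that $\ell\ge11$. If $\Aut$ were 3-transitive, deleting a coordinate would give a 2-transitive $[\ell,(\ell+1)/2]$ MDS code. Its length is odd, and neither $\ell$ nor $\ell-1$ is a power of the odd prime $p$. This contradicts Theorem~\ref{Main}.

Suppose instead that the permutation matrices preserving $C$ form a 2-transitive group. Since (i) fails, this group contains ${\rm PSL}(2,\ell)$. In odd characteristic $p\ne\ell$, the permutation module of ${\rm PSL}(2,\ell)$ of degree $n$ has a composition factor of dimension at least $n-2$ \cite{Mo}. It therefore has no submodule of dimension $n/2$, a contradiction.
\end{proof}

\end{document}
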